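\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\otp}{\operatorname{otp}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\title{Walks, Mahlo cardinals, and colorings of pairs on $\omega_2$}
\author{Claude}
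\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Todorcevic colored the triples of $\omega_2$ so that every uncountable set realizes every color. For pairs this is impossible under the continuum hypothesis, and he asked whether that is the only obstacle. We show that the answer is governed by the finite levels of the Mahlo hierarchy. If $\CH$ fails and $\omega_2$ is not Mahlo in $\LL$, then $\omega_2\nrightarrow[\omega_1]^2_{\omega_1}$. Conversely, a $2k$-Mahlo cardinal suffices to force that $2^{\aleph_0}=\aleph_2$ and that every $k$-coloring of pairs of reals takes at most two values on some uncountable set. In the presence of a Luzin set the bounds meet: the statement for all finite $k$ is then equiconsistent with a cardinal that is $m$-Mahlo for all finite $m$. The lower bounds come from iterated internal walks, and the upper bound from a descent through Mahlo ranks that excludes one color at a time.
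\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A benchmark for the program of higher walks \cite{Ber} is Todorcevic's $\ZFC$ theorem $\omega_2\nrightarrow[\omega_1]^3_\omega$ \cite{T94}. Its exponent cannot be lowered, because $\CH$ implies $\omega_2\to(\omega_1)^2_\omega$ \cite{ER}. That explanation is arithmetical. It leaves open whether three dimensions are demanded by $\omega_2$ itself or only by $(2^{\aleph_0})^+$. Todorcevic accordingly asked whether the failure of $\CH$ implies $\omega_2\nrightarrow[\omega_1]^2_\omega$; see \cite[Question 10.3.9]{T07} and \cite[Question 10.1]{TZ}.

The question continues an older one. Sierpi\'nski \cite{Sie} proved $2^{\aleph_0}\nrightarrow[\aleph_1]^2_2$, and Erd\H{o}s and Hajnal \cite[Problem 15(a)]{EH} asked whether the same holds for three colors. Shelah showed from large cardinals that it need not, in models with a very large continuum \cite{Sh88,Sh00}. He has since obtained $\aleph_5\to[\aleph_2]^2_{k,2}$ together with $2^{\aleph_0}=\aleph_6$, using no large cardinals \cite{Sh26}. The least possible value of the continuum is $\aleph_2$, since $\omega_1\nrightarrow[\omega_1]^2_{\omega_1}$ \cite{T87}. Our purpose is to measure the strength of the positive relation at this value.

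\begin{theorem}\label{thm:main}
The following are equiconsistent.
\begin{enumerate}
\item There is a cardinal that is $m$-Mahlo for every $m<\omega$.
\item $2^{\aleph_0}=\aleph_2$, there is a Luzin set, and $2^{\aleph_0}\to[\aleph_1]^2_{k,2}$ for every $k<\omega$.
\end{enumerate}
\end{theorem}

Both directions hold level by level.

\begin{theorem}\label{thm:upper}
Assume $\CH$ and let $\kappa$ be Mahlo. Some proper poset forces that $2^{\aleph_0}=\aleph_2=\kappa$, that there is a Luzin set, and that $\omega_2\to[\omega_1]^2_{k,2}$ for every $k$ such that $\kappa$ is $2k$-Mahlo in the ground model.
\end{theorem}

\begin{theorem}\label{thm:lower}
Suppose that $\CH$ fails and that there is a Luzin set. If $m\geq1$ and $\omega_2\to[\omega_1]^2_{k,2}$ for $k=3^{6m}$, then $\omega_2$ is $m$-Mahlo in $\LL$.
\end{theorem}

At the first level no Luzin set is needed, and the coloring is as strong as possible.

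\begin{theorem}\label{thm:square}
If $\CH$ fails and $\square_{\omega_1}$ holds, then $\omega_2\nrightarrow[\omega_1]^2_{\omega_1}$.
\end{theorem}

Mahlo ranks are downward absolute to $\LL$, so Theorem \ref{thm:main} follows from Theorems \ref{thm:upper} and \ref{thm:lower}. The next consequences do not mention Luzin sets.

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $\omega_2$ is not Mahlo in $\LL$, then $\CH$ is equivalent to each of $\omega_2\to[\omega_1]^2_3$, $\omega_2\to[\omega_1]^2_\omega$, and $\omega_2\to[\omega_1]^2_{\omega_1}$.
\item The consistency strength of ``$2^{\aleph_0}=\aleph_2$ and $2^{\aleph_0}\to[\aleph_1]^2_3$'' is at least that of a Mahlo cardinal and at most that of a $6$-Mahlo cardinal.
\item Relative to a $2k$-Mahlo cardinal, it is consistent with $2^{\aleph_0}=\aleph_2$ that $2^{\aleph_0}\to[\aleph_1]^2_{k,2}$ holds while $2^{\aleph_0}\to[\aleph_1]^2_{k',2}$ fails for some finite $k'$.
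\end{enumerate}
\end{corollary}

\begin{proof}
By Jensen \cite{Jen}, $\square_{\omega_1}$ holds unless $\omega_2$ is Mahlo in $\LL$. With Theorems \ref{thm:upper} and \ref{thm:square} this gives (1) and (2). For (3), force over $\LL$ with its least $2k$-Mahlo cardinal, and apply Theorem \ref{thm:lower} with $m=2k+1$.
\end{proof}

Thus Todorcevic's question has a positive answer unless large cardinals intervene, and quite small ones can intervene. We have not closed the gap in item (2), nor removed the Luzin set from Theorem \ref{thm:lower}.

\section{The plan of the paper}

One idea organizes both directions. Suppose that each pair $x<z$ from an uncountable set $Y$ reveals a countable ordinal which depends on only one of the two points and is unbounded on $Y$. Call it a \emph{height}. The other point is then free to move, and can be used to choose the color. Along a square sequence a single walk always reveals a height; this gives Theorem \ref{thm:square} in Section \ref{sec:square}. In general, unless it oscillates, a walk reveals either a height or a pair of ordinals of lower Mahlo rank. We then walk again, inside a club. This gives Theorem \ref{thm:lower} in Section \ref{sec:internal}.

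Section \ref{sec:forcing} defines the forcing, which attempts at many stages to add a two-colored set. Section \ref{sec:descent} shows that one of these attempts succeeds. When an attempt fails we pass to a cardinal of lower Mahlo rank, and one of the $2k$ combinations of a color and an orientation is excluded for good.

Several ingredients are borrowed. Section \ref{sec:square} builds on Todorcevic's square-bracket operation, and the oscillation argument in Section \ref{sec:internal} is his \cite[Lemma 8.1.2]{T07}. Internal walks are a main theme of \cite{Ber}; we form them by Shelah's device of dropping one club onto another. The side conditions are Neeman's \cite{Nee}, and strong genericity is Mitchell's notion \cite{Mit}. Splitting a condition into two, with one color for each orientation, comes from \cite{Sh88}. Our good points are modeled on the saturated pairs of Raghavan and Todorcevic \cite{RT}. Descent through finite Mahlo ranks goes back to Schmerl \cite{Sch}.

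\subsection{Notational conventions}

We write $\omega_2\to[\omega_1]^2_\theta$ if every $c:[\omega_2]^2\to\theta$ omits a value on the pairs from some uncountable set. We write $\omega_2\to[\omega_1]^2_{k,2}$ if every $c:[\omega_2]^2\to k$ takes at most two values on some such set. A cardinal is \emph{$0$-Mahlo} if it is inaccessible, and \emph{$(m+1)$-Mahlo} if it is inaccessible and the $m$-Mahlo cardinals are stationary in it. A \emph{Luzin set} is an uncountable subset of $3^\omega$ whose meager subsets are countable.

For $C\subseteq\alpha$, $\acc(C)$ is the set of nonzero $\eta<\alpha$ with $\sup(C\cap\eta)=\eta$. Given clubs $C_\beta$, the \emph{walk} from $z$ to $x<z$ is given by $z_0=z$ and $z_{i+1}=\min(C_{z_i}\setminus x)$, until it reaches $x$. Given distinct reals $r_\alpha$, we write $\Delta(x,z)$ for the first place at which $r_x$ and $r_z$ differ. We speak of condensation points of a set of ordinals by way of these reals. A function whose defining instructions make no sense at some argument has value $0$ there. The letter $\theta$ otherwise denotes a large regular cardinal, and elementary submodels of $H(\theta)$ contain the objects already fixed. Stronger conditions are smaller.

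\section{Classical walks along a square sequence}\label{sec:square}

Assume that $\CH$ fails. Fix clubs $C_\alpha\subseteq\alpha$, for $\alpha<\omega_2$, of order type at most $\omega_1$, with $C_{\alpha+1}=\{\alpha\}$ and with $C_\eta=C_\alpha\cap\eta$ for $\eta\in\acc(C_\alpha)$. Let
\[
\rho_0(x,z)=\langle\otp(C_{z_i}\cap x)\mid z_i>x\rangle,\qquad\rho_1(x,z)=\max\rho_0(x,z)<\omega_1.
\]
The map $\rho_0(\,\cdot\,,z)$ is injective, since its value determines the walk.

\begin{lemma}\label{lem:canon}
Let $X\subseteq\omega_2$ have order type $\omega_1$ and supremum $\delta$, and put $b(w)=\rho_0(w,\delta)$. There are $\lambda<\delta$, an uncountable $Y\subseteq X\setminus(\lambda+1)$, and for each $z\in Y$ a sequence $a(z)$ and an ordinal $\eta_z<z$ above $Y\cap z$, such that
\[
\rho_0(w,z)=a(z)^\frown b(w)\qquad\text{whenever }\lambda<w<\eta_z.
\]
\end{lemma}

\begin{proof}
For $\eta\in\acc(C_\delta)$ let $z=\min(X\setminus(\eta+1))$. Let $\beta$ be the first point of the walk from $z$ to $\eta$ for which $C_\beta\cap\eta$ is cofinal in $\eta$. Then $C_\beta\cap\eta=C_\delta\cap\eta$. The clubs of the earlier points are bounded in $\eta$. For $w<\eta$ above this bound, the walk from $z$ to $w$ passes through $\beta$ and then continues as the walk from $\delta$ to $w$ does. Press down on the bound and thin out.
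\end{proof}

We now define a coloring $d:[\omega_2]^2\to\omega_1$. Fix distinct reals $r_\alpha$, for $\alpha<\omega_2$, as follows.
\begin{itemize}
\item If $\mathfrak b>\omega_1$, let them form a $<^*$-increasing sequence in $\omega^\omega$. For $\alpha<\beta$ let $\chi(\alpha,\beta)$ be the least $n$ such that $r_\alpha(i)\leq r_\beta(i)$ for all $i\geq n$.
\item If $\mathfrak b=\omega_1$, take them in $2^\omega$. Fix also an unbounded $<^*$-increasing sequence $\langle f_\nu\mid\nu<\omega_1\rangle$ of increasing functions.
\end{itemize}
Fix injections $e_\nu:\nu+1\to\omega$, for $\nu<\omega_1$, any two of which agree at all but finitely many points of their common domain. Let $F_k(\nu)=\{\gamma\leq\nu\mid e_\nu(\gamma)\leq k\}$. For a finite sequence $\sigma$ of ordinals $\leq\nu$, let $\|\sigma\|_\nu$ be the maximum of its length and the $e_\nu$-values of its entries. The set
\[
W_K(x,\nu)=\{w<x\mid\rho_1(w,x)\leq\nu\text{ and }\|\rho_0(w,x)\|_\nu\leq K\}
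\]
is finite. Given $x<z$, put $\nu=\rho_1(x,z)$, $k=\Delta(x,z)$, and $m=\|\rho_0(x,z)\|_\nu$.
\begin{enumerate}
\item[(a)] If $m>k$, let $\gamma$ be the entry of $\rho_0(x,z)$ with the largest $e_\nu$-value. Put $d(x,z)=\min(F_k(\nu)\setminus\gamma)$.
\item[(b)] If $m\leq k$ and $\mathfrak b>\omega_1$, let $K\leq k$ be largest such that $\chi\leq k$ on the pairs from $W_K(x,\nu)$. Let $w$ be the least member of that set with $\chi(w,z)>k$. Put $d(x,z)=\otp(C_w)$, if this is countable.
\item[(c)] If $m\leq k$ and $\mathfrak b=\omega_1$, let $w$ be the least member of $W_{f_\nu(k)}(x,\nu)$ that maximizes $\Delta(w,z)$. Put $d(x,z)=\min(F_k(\nu)\setminus\rho_1(w,x))$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:square}]
We show that the range of $d$ on any uncountable set includes a club. Composing $d$ with a partition of $\omega_1$ into $\omega_1$ stationary sets then proves the theorem.

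Take $Y$ as in Lemma \ref{lem:canon}, and thin it out so that the following hold. The lengths of $a(z)$ and $b(z)$ are constant. Each coordinate is either constant or \emph{moving}, meaning that its value at $z$ exceeds all constant coordinates and all coordinates of earlier points. The first coordinate of $b$ is moving. Put $h(x)=\max b(x)$. If $a$ is constant, then $\rho_1(x,z)=h(x)$ and the number $m$ depends only on $x$; arrange in that case that it has a constant value $m^*$. Finally arrange that every point of $Y$ is a condensation point of $Y$.

Let $M\prec H(\theta)$ be countable, $\mu=M\cap\omega_1$, and $\xi=\sup(M\cap\delta)$. We find $x<z$ in $Y$ with $d(x,z)=\mu$.

\smallskip\noindent\underline{Case 1}: $a$ is not constant. Fix $z\in Y\setminus M$. Then $\nu=\max a(z)\geq\mu$ equals $\rho_1(x,z)$ for all $x\in Y\cap M$. Choose $k\geq e_\nu(\mu)$ such that $Y_k=\{x\in Y\mid\Delta(x,z)=k\}$ is uncountable; this set belongs to $M$. Let $K\geq k$ bound $e_\nu$ on the entries of $a(z)$ and on the constant entries of $b$. Choose $x\in Y_k\cap M$ whose moving entries lie above $F_K(\nu)\cap\mu$. Then clause (a) applies, $\gamma$ is a moving entry of $b(x)$, and $d(x,z)=\mu$.

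\smallskip\noindent\underline{Case 2}: $a$ is constant and $\mathfrak b>\omega_1$. Choose an uncountable $Y_0\subseteq Y\setminus M$ on which $\xi<\eta_y$ and $\chi(\xi,y)$ is constant. Let $x$ be a condensation point of $Y_0$ in $Y_0$. Since $\rho_0(\xi,x)=a^\frown\langle\mu\rangle$, we have $\xi\in W_K(x,h(x))$ for some $K$. So we may choose $x'\in Y_0$ with $k=\Delta(x,x')$ so large that $k\geq m^*$, that $k\geq\chi(\xi,x')$, and that the set $W$ which clause (b) attaches to $x$, $h(x)$, $k$ contains $\xi$. Then $\chi(w,x')\leq k$ for all $w\in W\cap\xi$.

Pick $w^*\in M\cap\delta$ above $W\cap\xi$. Let $K>k$ bound $\chi(w^*,x')$ and all $\chi(w,w^*)$ for $w\in W\cap\xi$. The set
\[
B=\{y\in Y\mid y>w^*,\ r_y\rest K=r_{x'}\rest K,\ \chi(w^*,y)\leq K\}
\]
belongs to $M$ and contains $x'$, so it is uncountable. Every $y\in B$ satisfies $\Delta(x,y)=k$ and $\chi(w,y)\leq k$ for $w\in W\cap\xi$. Let $y_0\in B\cap M$ be a condensation point of $B$. As $y_0<\xi$, there is $i>k$ with $r_{y_0}(i)<r_\xi(i)$. Choose $z\in B$ above $x$ with $r_z(i)=r_{y_0}(i)$. Then $\chi(\xi,z)>k$, so $d(x,z)=\otp(C_\xi)=\otp(C_\delta\cap\xi)=\mu$.

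\smallskip\noindent\underline{Case 3}: $a$ is constant and $\mathfrak b=\omega_1$. Choose an uncountable $Y_0\subseteq Y\setminus M$ on which $e_{h(x)}\rest(\mu+1)$ has a constant value $e$. For $w\in Y\cap M$, the number $\|w\|=\|\rho_0(w,x)\|_{h(x)}$ is the same for all $x\in Y_0$. Let $T$ be the perfect tree of initial segments of the reals $r_y$, $y\in Y$. For $s\in T$ choose $w_s\in Y\cap M$ such that $s\subseteq r_{w_s}$ and $h(w_s)$ lies above $\{\gamma<\mu\mid e(\gamma)\leq|s|\}$.

Let $g(n)$ bound $\|w_s\|$ for the finitely many $s$ that immediately succeed the first splitting node above some node of length $n$. Since $\{f_{h(x)}\mid x\in Y_0\}$ is unbounded, there are $x\in Y_0$ and $n\geq\max(m^*,e(\mu))$ with $f_{h(x)}(n)\geq g(n)$. Let $k\geq n$ be least such that $r_x\rest k$ splits in $T$, and let $s$ be its immediate successor off $r_x$. Then $w_s\in W_{f_{h(x)}(k)}(x,h(x))$. Choose $z\in Y$ above $x$, with $r_z$ so close to $r_{w_s}$ that $s\subseteq r_z$ and clause (c) selects $w_s$. Then $d(x,z)=\min(F_k(h(x))\setminus h(w_s))=\mu$.
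\end{proof}

\section{Internal walks and Mahlo rank}\label{sec:internal}

Throughout this section $\CH$ fails and $\{\varphi_\gamma\mid\gamma<\omega_1\}$ is a Luzin set, enumerated injectively. Fix distinct $r_\alpha\in2^\omega$ for $\alpha<\omega_2$.

\subsection{Graded squares}

\begin{lemma}\label{lem:graded}
There are closed sets $C^t_\alpha\subseteq\alpha$, for $t<\omega$ and $0<\alpha<\omega_2$, with the following properties. Here the \emph{grade} of a limit ordinal $\alpha$ is the least $t$ such that $C^t_\alpha$ is cofinal in $\alpha$, or $\infty$ if there is none.
\begin{enumerate}
\item If $\eta\in\acc(C^t_\alpha)$, then $C^t_\eta=C^t_\alpha\cap\eta$.
\item $\otp(C^0_\alpha)<\alpha$.
\item If $t>0$, then every member of $\acc(C^t_\alpha)$ has grade less than $t$.
\item If $m\geq1$ and $\omega_2$ is not $m$-Mahlo in $\LL$, then club many $\alpha<\omega_2$ have grade less than $m$.
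\end{enumerate}
\end{lemma}

\begin{proof}
Work in $\LL$, and let every set not specified below be empty. By Jensen's global square \cite{Jen}, there are clubs $C^0_\alpha$, for singular limit ordinals $\alpha$, satisfying (1) and (2).

For $t>0$ and a cardinal $\alpha$, let $\beta$ be least, if it exists, such that $\LL_\beta$ satisfies $\mathsf{ZF}^-$ and ``$\alpha$ is inaccessible and not $t$-Mahlo''. Let $C^t_\alpha$ consist of the $\eta<\alpha$ such that the Skolem hull of $\eta\cup\{\alpha\}$ in $\LL_\beta$ meets $\alpha$ in $\eta$. Such an $\eta$ is a limit cardinal. The hull collapses to the least level that makes the same assertion about $\eta$, which gives (1). Also $\eta$ lies in the least club of $\alpha$ in $\LL_\beta$ that contains no $(t-1)$-Mahlo cardinal, so $\eta$ is not $(t-1)$-Mahlo.

If $\alpha$ really is inaccessible and not $t$-Mahlo, then $C^t_\alpha$ is club. Hence, for $t\geq1$, every limit cardinal above $\omega$ that is not $(t-1)$-Mahlo has grade less than $t$. This gives (3), and it gives (4) when $\omega_2^V$ is inaccessible in $\LL$. Otherwise all large limit ordinals below $\omega_2^V$ are singular in $\LL$ and have grade $0$.
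\end{proof}

For a closed set $D$ put
\[
C^{t,D}_\eta=\{\max(D\cap(\xi+1))\mid\xi\in C^t_\eta\setminus\min D\}.
\]
For $y\in D$ above $\min D$, let $C^D_y=\{\max(D\cap y)\}$ if this maximum exists. Otherwise let $C^D_y=C^{t,D}_y$, where $t$ is the grade of $y$. These sets define the \emph{$D$-internal} walks between points of $D$. An accumulation point of $C^{t,D}_y$ is an accumulation point of both $D$ and $C^t_y$. Therefore
\begin{equation}\label{eq:coh}
C^D_y\cap\xi=C^{t,D}_\xi\quad\text{if $y$ has grade $t$ and $\xi$ is a limit point of $C^D_y$.}
\end{equation}
In particular, for $x<y$ the set $C^D_y\cap x$ is finite or is a finite extension of some $C^{t,D}_\xi$ with $\xi\leq x$. For given $D\cap(x+1)$ there are at most $\aleph_1$ finite sequences of such sets. Fix an injection $\iota_{D,x}$ of these sequences into $\omega_1$ that depends only on $x$ and $D\cap(x+1)$.

\subsection{Colors from heights}

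A \emph{rule} is a function of triples $(D\cap(z+1),x,z)$, where $x<z$ belong to the closed set $D$. With $D$ understood, a rule is \emph{rich on $Y$} if it takes at least three values on the pairs from $Y$.

\begin{lemma}\label{lem:height}
\begin{enumerate}
\item To each $\omega_1$-valued rule $h$ one can attach a three-valued rule which is rich on every uncountable $Y$ on which $h(x,z)$ is an injective function of $x$ alone, or of $z$ alone.
\item To each ordinal-valued rule $g$ one can attach two three-valued rules with the following property. Suppose that, on an uncountable $Y$, $g(x,z)$ is an injective function of $x$ alone, with values below some $\delta'<\min Y$. Then one of the two rules is rich on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use $\varphi_{h(x,z)}(\Delta(x,z))$. We may assume that $Y$ has order type $\omega_1$ and consists of condensation points. Let $T$ be the perfect tree that its reals generate, and fix $i<3$. Consider the set of $\varphi$ that are constantly $i$ on some interval in which every branch of $T$ splits. It is open and dense, so it contains $\varphi_{h(y)}$ for all but countably many $y\in Y$. Take such a $y$ above a countable dense subset of $Y$, and a splitting level $n$ of $r_y$ with $\varphi_{h(y)}(n)=i$. There are points $y'\in Y$ with $\Delta(y,y')=n$ both above and below $y$. One of the resulting pairs has color $i$.

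(2) Fix injections $\iota_x:x\to\omega_1$. Fix also Todorcevic's function $\rho:[\omega_2]^2\to\omega_1$ \cite[\S9.1]{T07}. Each $\rho(\,\cdot\,,\beta)$ is countable-to-one, and for $\alpha<\beta<\gamma$,
\[
\rho(\alpha,\gamma)\leq\max(\rho(\alpha,\beta),\rho(\beta,\gamma)),\qquad\rho(\alpha,\beta)\leq\max(\rho(\alpha,\gamma),\rho(\beta,\gamma)).
\]
Apply (1) to the rules $h_0=\iota_x(g(x,z))$ and $h_1=\rho(\iota_z^{-1}(h_0),x)$. If $\iota_x(g(x))$ is injective on an uncountable subset of $Y$, the first rule is rich. Otherwise we may assume it is constant, so that $h_1=\rho(g(z),x)$. Thin out so that $\rho(g(z),\delta')$ is injective and exceeds $\rho(\delta',x)$ for all earlier $x$. The two inequalities then give $h_1=\rho(g(z),\delta')$, so the second rule is rich.
\end{proof}

The step in this proof from a constant value of $\iota_x(g(x))$ to a knowledge of $g(z)$ is what allows the descent to continue.

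\subsection{The descent}

\begin{theorem}\label{thm:rule}
For each $m$ there is a rule $c_m$, with at most $3^{6m}$ values, that is rich on $Y$ whenever $Y$ has order type $\omega_1$, $D\supseteq Y$ is a club in $\delta=\sup Y$, and all accumulation points of $D$ have grade less than $m$.
\end{theorem}

Theorem \ref{thm:lower} follows: color the pairs from the club given by Lemma \ref{lem:graded}(4).

\begin{proof}
For $m=0$ there is no such $D$. For $m>0$, the value of $c_m$ will be a list of the values of six three-valued rules and of one instance of $c_{m-1}$. We specify these as we go, without reference to $Y$. It suffices that one of them be rich. All walks are $D$-internal.

For $\eta\in\acc(D)$, walk from $z=\min(Y\setminus(\eta+1))$ to $\eta$. Let $z_\ell$ be the first point whose club is cofinal in $\eta$, and write $B_j(z)=C^D_{z_j}$ for $j\leq\ell$. Pass to a stationary set $S$ of $\eta$ such that $\ell$ is constant, the sets $B_j(z)\cap\eta$ for $j<\ell$ lie below a fixed $\lambda<\min S$, and each $z$ lies below the later members of $S$. Replace $Y$ by the set of these $z$, and write $\eta(z)$ for the corresponding $\eta$. For $x<z$ in $Y$, the walk from $z$ to $x$ begins with $z_0,\dots,z_\ell$.

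Now consider $j=0,1,\dots,\ell-1$ in turn. If $B_j(z)\cap\lambda$ takes uncountably many values, stop. Otherwise shrink $S$, keeping it stationary, so that this set is constant. Let $i$ be the index at which we stop, or $i=\ell$ if we never stop, and put $B(z)=B_i(z)$.

A pair $x<z$ can \emph{compare} its two points as follows. Walk from $z$ to $x$, and put $x_0=x$. As long as $C^D_{z_j}\cap x$ is a proper initial segment of $C^D_{x_j}$, let $x_{j+1}$ be the next element of $C^D_{x_j}$. At the first failure, output $A=C^D_{x_j}$ and $A'=C^D_{z_j}\cap x$. For $x<z$ in $Y$, the first $i$ steps of this procedure retrace the walk from $x$ to $\eta(x)$. Hence
\begin{equation}\label{eq:compare}
(A,A')=(B(x),B(z)\cap x)\quad\text{unless $B(z)\cap x$ is an initial segment of $B(x)$.}
\end{equation}

Let $\delta'$ be the least $\xi<\delta$ for which $\{B(z)\cap\xi\mid z\in Y\}$ is uncountable, or let $\delta'=\delta$ if there is none. By \eqref{eq:coh}, $\cf(\delta')=\omega_1$. Fix a continuous $\in$-chain $\langle M_\alpha\mid\alpha<\omega_1\rangle$ of countable elementary submodels of $H(\theta)$, and put $\xi_\alpha=\sup(M_\alpha\cap\delta')$. If $B(z)\cap\xi_\alpha$ is bounded in $\xi_\alpha$, then it belongs to $M_\alpha$, by the choice of $\delta'$. Let $N$ be a countable elementary submodel of a larger structure containing this chain, and let $\mu=N\cap\omega_1$. In each case below we fix a point $z^*\in Y$, and write $B^*=B(z^*)$ and $t$ for the grade of $z^*_i$.

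\smallskip\noindent\underline{Case 1}: $\delta'<\delta$. Choose $z^*$ above $\delta'$ with $\eta(z^*)>\delta'$ and $B^*\cap\delta'\notin N$. We first find $K\subseteq\delta'$ such that the values
\[
g(y)=\min\bigl((B(y)\cap\delta')\mathbin{\triangle}K\bigr)\qquad(y\in Y)
\]
are unbounded in $\delta'$. If $B^*\cap\xi_\alpha$ is bounded in $\xi_\alpha$ for some $\alpha\leq\mu$, take this set as $K$. Then $K\in M_\alpha$ and $g(z^*)\geq\xi_\alpha$, so elementarity applies. Otherwise $B^*\cap\xi_\alpha=C^{t,D}_{\xi_\alpha}$ for all $\alpha\leq\mu$, by \eqref{eq:coh}. By the elementarity of $N$, the sets $C^{t,D}_{\xi_\alpha}$ for $\alpha<\omega_1$ then end-extend one another. Take their union as $K$. Now $K\in N$ and $g(z^*)\geq\xi_\mu$, so elementarity applies again.

Thin out $Y$ so that it lies above $\delta'$, that $g$ is increasing, and that $B(z)$ meets $(g(x),\delta')$ whenever $x<z$. The last requirement can be met because $g(z)\in B(z)$ for large $g(z)$ when $K$ is bounded, and because $B(z)$ agrees with $K$ below $g(z)$ when it is not. By \eqref{eq:compare}, $\min(A\mathbin{\triangle}A')=g(x)$ for all $x<z$ in $Y$. Lemma \ref{lem:height}(2) supplies our first two rules, and one of them is rich.

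\smallskip
In the remaining cases $\delta'=\delta$, so $i=\ell$. Choose $N$ with $\xi_\mu\in S$, and take $z^*$ with $\eta(z^*)=\xi_\mu$. Thus $B^*$ is cofinal in $\xi_\mu$.

\smallskip\noindent\underline{Case 2}: $B^*\cap\xi_\alpha$ is bounded in $\xi_\alpha$ for cofinally many $\alpha<\mu$. Our third rule is the residue modulo $3$ of
\[
\operatorname{osc}(x,z)=\bigl|\{\min(A\setminus\xi)\mid\xi\in A'\setminus A,\ \xi<\sup A\}\bigr|.
\]
We show that $\operatorname{osc}$ takes each value $n\geq1$. Choose such ordinals $\alpha_0<\dots<\alpha_n$ so that $B^*$ meets each interval $[\xi_{\alpha_{j-1}},\xi_{\alpha_j})$. Put $s_j=B^*\cap\xi_{\alpha_j}\in M_{\alpha_j}$.

Call a set \emph{$0$-extendible} if it is $B(y)$ for some $y\in Y$. Call it \emph{$(j+1)$-extendible} if it has $j$-extendible proper end-extensions whose first new point is arbitrarily large below $\delta$. By elementarity, $s_{n-1}$ is $1$-extendible, as witnessed by $B^*$. Continuing downward, $s_0$ is $n$-extendible. Put $s'_0=s_0$. For $j=1,\dots,n$, choose in $M_{\alpha_j}$ an $(n-j)$-extendible proper end-extension $s'_j$ of $s'_{j-1}$ whose new points lie above $s_j$. Then $s'_n=B(x)$ for some $x\in Y\cap M_{\alpha_n}$. Above $s_0$ and below $\xi_{\alpha_n}$, the sets $B^*$ and $B(x)$ alternate in $n$ disjoint blocks each, beginning with $B^*$. By \eqref{eq:compare}, $\operatorname{osc}(x,z^*)=n$.

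\smallskip\noindent\underline{Case 3}: otherwise. Then $B^*\cap\xi_\alpha=C^{t,D}_{\xi_\alpha}$ for all large $\alpha\leq\mu$. As in Case 1, there is a club $K\in N$ of $\delta$ such that $B^*\cap\xi_\mu=K\cap\xi_\mu$ and $K\cap\xi=C^{t,D}_\xi$ for all $\xi\in\acc(K)$. By elementarity we may thin out $Y$ so that $B(z)\cap\eta(z)=K\cap\eta(z)$ for all $z\in Y$.

For $x<z$ in $Y$, consider the list $F(x,z)=\langle C^D_{z_j}\cap x\mid z_j>x\rangle$. Its first $\ell$ entries are constant and its next entry is $K\cap x$. The rest of the walk starts from $\min(K\setminus x)$. So $F(x,z)=F(x)$ depends only on $x$. Our fourth rule is the one that Lemma \ref{lem:height}(1) attaches to $h=\iota_{D,x}(F(x,z))$. If it is not rich, we may assume that $h$ is constant. Then the pair determines $F(z)=\iota_{D,z}^{-1}(h)$ as well. The first entries at which $F(x)$ and $F(z)$ differ are $K\cap x$ and $K\cap z$, so fixed rules return these two sets.

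Suppose $t=0$. Then $\otp(K\cap\xi)<\xi$ for $\xi\in\acc(K)$, and pressing down gives $\otp(K)<\delta$. Lemma \ref{lem:height}(2), applied to $\otp(K\cap x)$ on a tail of $Y$, supplies the last two rules, and one of them is rich.

Suppose $t>0$. All points of $D'=\acc(K)$ have grade less than $t\leq m-1$. For $y\in Y$ let $y'$ be the largest limit point of $K\cap y$, so that $\eta(y)\leq y'\leq y$. The pair $x<z$ determines $x'$, $z'$ and $D'\cap(z'+1)$. By induction, the rule $c_{m-1}(D'\cap(z'+1),x',z')$ is rich on $Y$.
\end{proof}

\section{The forcing}\label{sec:forcing}

\subsection{Side conditions}

Fix a Mahlo cardinal $\kappa$. Let $E$ be the set of $\alpha<\kappa$ of uncountable cofinality with $V_\alpha\prec V_\kappa$. A \emph{node} is either a set $V_\alpha$ with $\alpha\in E$, or a countable elementary submodel of $V_\kappa$. A \emph{side condition} is a finite set of nodes that is closed under intersections and can be listed as $K_0\in K_1\in\cdots$.

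\begin{fact}[{Neeman \cite[\S2]{Nee}}]\label{fact}
Let $s$ be a side condition and $K\in s$. Then $s\cap K$ is a side condition. Suppose that $s'\in K$ is a side condition including $s\cap K$, and let $s''$ be the closure of $s\cup s'$ under intersections. Then $s''$ is a side condition and $s''\cap K=s'$. If $K$ is transitive, then $s''=s\cup s'$. If $K$ is countable, then each countable node of $s''\setminus K$ has the form $N$ or $N\cap W$, with $N\in s$ countable and $W\in s'$ transitive.
\end{fact}

Suppose that $V_\delta\in s$, and let $W$ be the next transitive node of $s$, or $V_\kappa$ if there is none. If $N\in s$ is countable and $\delta\in N$, then $N\cap W$ lies between $V_\delta$ and $W$ in the listing. Hence
\begin{equation}\label{eq:chain}
\{N\cap W\mid N\in s\text{ is countable and }\delta\in N\}\text{ is an $\in$-chain.}
\end{equation}

\subsection{Conditions}

We define posets $P_\beta\subseteq V_\beta$ by recursion on $\beta\in E\cup\{\kappa\}$. The words \emph{task}, \emph{configuration} and \emph{correct} are explained for $\delta$ in the next subsection, in terms of $P_\delta$.

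\begin{definition}
A condition in $P_\beta$ is a pair $p=(\cN_p,w_p)$. Here $\cN_p\in V_\beta$ is a side condition, and $w_p$ is a finite function defined at some ordinals $\delta$ of cofinality $\omega_1$ with $V_\delta\in\cN_p$. Each value is a triple $w_p(\delta)=(\tau,\cL,u)$, where $\tau$ is a task at $\delta$ with underlying model $M$ and $(\cL,u)$ is a $\tau$-configuration. We require:
\begin{enumerate}
\item[(a)] $p\rest\delta=(\cN_p\cap V_\delta,w_p\rest\delta)$ belongs to $P_\delta$ and forces that $(\cL,u)$ is correct;
\item[(b)] if $N\in\cN_p$ is countable and $\delta\in N$, then $\tau\in N$ and $N\cap M\in\cL$.
\end{enumerate}
A condition is extended by enlarging $\cN_p$, $\dom(w_p)$, and the sets $\cL$ and $u$, keeping the tasks fixed. Put $P=P_\kappa$, and $\cN_G=\bigcup_{p\in G}\cN_p$ for a filter $G$.
\end{definition}

The recursion up to $\delta$ refers only to $V_\delta$, so $P_\delta$ is definable from $\delta$ in $V_\kappa$. We use two operations, which are justified in Lemma \ref{lem:ops}.
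\begin{itemize}
\item If $V_\alpha\in\cN_p$ and $q\leq p\rest\alpha$ in $P_\alpha$, then $q\wedge p$ has side condition $\cN_q\cup\cN_p$. Its working part agrees with $w_q$ below $\alpha$ and with $w_p$ from $\alpha$ on.
\item If $p$ belongs to a node $K$, then $p+K$ is obtained by adding $K$ and closing under intersections. When $K$ is countable, we also add $K\cap M$ to $\cL$ at each coordinate.
\end{itemize}

\subsection{Frames and tasks}

A \emph{frame} at $\delta\in E$ is a pair $(M,U)$ with the following properties.
\begin{itemize}
\item $M$ is a transitive model of $\ZFC^-$, of size $\delta$, that is closed under countable sequences and contains $V_\delta$ and $P_\delta$.
\item $U$ is an ultrafilter on the subsets of $\delta$ in $M$. It is closed under countable intersections, and it contains every tail of $\delta$ and the set of inaccessibles in $E\cap\delta$.
\item If $f\in M$ and $f(z)\in V_z$ for $U$-almost all $z$, then $f$ is constant almost everywhere.
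\end{itemize}
We do not assume that $U$ belongs to $M$ or is amenable to it.

A \emph{model} is a countable $L\prec(M,\in,U)$ containing $V_\delta$ and $P_\delta$; note that $L\in M$. A point $z<\delta$ is \emph{$L$-typical} if $z\in\bigcap(U\cap L)$. For such $z$ put
\[
L(z)=\{f(z)\mid f\in L,\ f:\delta\to V_\delta\}.
\]
By choice in $M$, this is a countable node, and it contains $V_z$. By normality, $L(z)\cap V_z=L\cap V_\delta$. Also by normality, each $f:\delta\to V_\delta$ in $M$ satisfies $f[z]\subseteq V_z$ for almost all $z$. Hence $L(x)\in V_z$ whenever $x<z$ are $L$-typical.

Let $R$ be the set of $f:\delta\to P_\delta$ in $M$ such that $V_z$ is a node of $f(z)$ for almost all $z$. Order it pointwise almost everywhere. The \emph{root} $f^-$ is the almost constant value of $f(z)\rest z$. Applying $\wedge$ pointwise, we may replace the root of $f$ by any stronger condition. For $f\in L\cap R$, define $f+L\in R$ by $z\mapsto f(z)+L(z)$ on the $L$-typical points. Its root is $f^-+(L\cap V_\delta)$.

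Let $G$ be $P_\delta$-generic, and put $R/G=\{f\in R\mid f^-\in G\}$. A model $L$ is \emph{active} if $L\cap V_\delta\in\cN_G$. Let $\Gen(L)$ be the set of $L$-typical $z$ with $V_z,L(z)\in\cN_G$. For such $z$ put $H^L_z=\{f\in L\cap R\mid f(z)\in G\}$.

\begin{definition}
A \emph{task} at $\delta$ consists of:
\begin{itemize}
\item a frame $(M,U)$ at $\delta$;
\item a $P_\delta$-name $\dot c\in M$ for a finite coloring $c$ of $[\delta]^2$, and two colors $i_0,i_1$;
\item a model $L_0$, and conditions $f^*\in L_0\cap R$ and $t\leq f^*+L_0$;
\item a set $\cP\subseteq L_0$ of pairs $(a_0,a_1)$ from $R$ with $a_0^-=a_1^-$, such that each $h\leq f^*$ in $L_0\cap R$ lies above both members of some pair in $\cP$.
\end{itemize}
A \emph{$\tau$-model}, for a task $\tau$, is a model containing $\dot c$, $L_0$, $\cP$ and $t$.
\end{definition}

Say that $h\in R$ \emph{gives $v$ the color $i$} if $h(z)\Vdash\dot c(v,z)=i$ for almost all $z$. For each $v$, the conditions that give $v$ some color are dense in $R$ and in $R/G$. The next two notions are evaluated in $V[G]$.
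\begin{itemize}
\item Points $x<z$ are \emph{linked} if there are $(a_0,a_1)\in\cP$ and $e<2$ with $a_e(x)\in G$, $a_{1-e}(z)\in G$, and $c(x,z)=i_e$.
\item A point $x$ is \emph{good over} an active $\tau$-model $L$ if the following holds. Whenever $(a_0,a_1)\in\cP$, $a_e(x)\in G$, and $h\in L\cap R/G$ extends both $t$ and $a_{1-e}$, some extension of $h+L$ in $R/G$ gives $x$ the color $i_e$.
\end{itemize}
If $x$ is good over $L$, then it is good over every active $\tau$-model $L'\in L$. To see this, apply the definition to $h+L'\in L$.

\begin{definition}
A \emph{$\tau$-configuration} is a pair $(\cL,u)$, where $\cL$ is a finite $\in$-chain of $\tau$-models, $u\subseteq\delta$ is finite, and for each $z\in u$ some $L\in\cL$ satisfies $u\cap L=u\cap z$. It is \emph{correct} if:
\begin{enumerate}
\item every $L\in\cL$ is active;
\item if $L\in\cL$ and $z\in u\setminus L$, then $z\in\Gen(L)$, $t(z)\in G$, and $z$ is good over $L$;
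\item any two points of $u$ are linked.
\end{enumerate}
\end{definition}

This completes the recursion. A task at $\delta$ lies in $H(\delta^+)$, and hence in $V_\alpha$ for every larger $\alpha\in E$. If a countable node $N$ contains $\tau$, then $N\cap M$ is a $\tau$-model.

\subsection{Amalgamation}

\begin{lemma}\label{lem:ops}
In the situations described above, $p\rest\alpha$, $q\wedge p$ and $p+K$ are conditions. Moreover $(q\wedge p)\rest\alpha=q$, and $p+K$ is the weakest extension of $p$ having $K$ as a node. If $K$ is countable and $V_\alpha\in\cN_p$, then $(p+K)\rest\alpha=(p\rest\alpha)+(K\cap V_\alpha)$.
\end{lemma}

\begin{proof}
Fact \ref{fact} handles the side conditions, and clause (a) follows by induction on the coordinate. In $q\wedge p$, no new node contains an ordinal $\delta\geq\alpha$. For $\delta<\alpha$, clause (b) for a node $N$ follows from clause (b) for $N\cap V_\alpha\in\cN_q$. In $p+K$ with $K$ countable, the new model at a coordinate $\delta$ contains the old configuration, and it is active because $K\cap V_\delta$ is a node. The remaining assertions are immediate.
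\end{proof}

Thus if $G$ is $P_\beta$-generic and $V_\alpha\in\cN_G$, then $G_\alpha=G\cap V_\alpha$ is $P_\alpha$-generic. The quotient is
\[
P_\beta/G_\alpha=\{p\in P_\beta\mid V_\alpha\in\cN_p\text{ and }p\rest\alpha\in G_\alpha\}.
\]
We allow $\alpha=0$, with $P_0$ trivial and $P_\beta/G_0=P_\beta$.

\begin{lemma}\label{lem:amalg}
Let $p\in P_\beta$, and let $N\in\cN_p$ be countable. Let $\alpha\in N$ be $0$ or satisfy $V_\alpha\in\cN_p$, and suppose that $\dom(w_p)\cap N\subseteq\alpha+1$. Let $r\in N\cap P_\beta$ satisfy $\cN_r\supseteq\cN_p\cap N$, and let $q\in P_\alpha$ extend $p\rest\alpha$ and $r\rest\alpha$. If $\alpha\in\dom(w_p)$, assume also that $w_r(\alpha)$ is defined with the same task, and that $q$ forces the union of the two configurations to be a correct configuration. Then $p$ and $r$ have a common extension whose restriction to $\alpha$ is $q$.
\end{lemma}

\begin{proof}
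Let $s$ be the closure of $\cN_p\cup\cN_r$ under intersections. Each node of $s\cap V_\alpha$ is an intersection of nodes of $p\rest\alpha$ and $r\rest\alpha$, so it belongs to $\cN_q$. By Fact \ref{fact}, $\cN_q\cup s$ is a side condition. Below $\alpha$ use the working part $w_q$, as in Lemma \ref{lem:ops}. Now consider $\delta\geq\alpha$.

If $\delta\in\dom(w_p)\setminus N$, keep $w_p(\delta)$. If $\delta=\alpha\in\dom(w_p)$, use the union of the two configurations. In both cases (b) holds. Indeed, a countable node of $s$ containing $\delta$ either belongs to $\cN_r$, which can happen only in the second case, or agrees on $H(\delta^+)$ with a countable node of $p$.

Finally, let $\delta\in\dom(w_r)\setminus\dom(w_p)$, with $w_r(\delta)=(\tau,\cL,u)$. Take $W$ as in \eqref{eq:chain} for $s$, and let $N'\in s$ be a countable node containing $\delta$. If $N'\cap W\in N$, then $N'\cap W\in\cN_r$, so (b) already holds for $N'$. Otherwise $N\cap W\subseteq N'$, so $N'$ contains $\tau$, $\cL$ and $u$. Add the traces $N'\cap M$ of these nodes to $\cL$. They extend the chain, they contain all the points, and they are forced to be active.

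Clause (a) follows at all coordinates by induction.
\end{proof}

\subsection{Strong genericity}

\begin{theorem}\label{thm:sg}
Let $G$ be $P_\beta$-generic, and let $N\in\cN_G$ be countable. Let $x\in N$ be either $0$ or an inaccessible with $V_x\in\cN_G$. Then $G$ meets every dense subset of $N\cap(P_\beta/G_x)$ that belongs to $V[G_x]$.
\end{theorem}

The proof is by induction on $\beta$. In the next two lemmas we assume the theorem for $P_\delta$, and we fix a frame at $\delta$ and a $P_\delta$-generic filter $G$.

\begin{lemma}\label{lem:local}
Let $L$ be an active model.
\begin{enumerate}
\item Suppose that $D\subseteq P_\delta$ is definable in $(M,\in,U)$ from parameters in $L$. If $G$ meets $D$, then it meets $D\cap L$. Consequently, if some member of $R/G$ has a property so definable, then some member of $L\cap R/G$ has it.
\item If $z\in\Gen(L)$, then $H^L_z$ is a filter on $L\cap R/G$ that is generic over $V[G_z]$.
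\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conditions that extend a member of $D$, or are incompatible with all members of $D$, are dense in $L\cap P_\delta$. Apply the theorem with $x=0$, and then elementarity. For the second assertion, apply the first to the set of roots.

(2) The map $f\mapsto f(z)$ sends $L\cap R/G$ onto $L(z)\cap(P_\delta/G_z)$, and it preserves and reflects the order. By the theorem for the node $L(z)$ and the inaccessible $z$, the set $H^L_z$ meets all dense sets in $V[G_z]$. It remains to see that any $f,g\in H^L_z$ are compatible in $R/G$. If not, then by (1) some $q\in G\cap L$ has no extension that is the root of a common extension of $f$ and $g$. Then $q$, $f(y)$, $g(y)$ have no common extension, for almost all $y$. This applies to $y=z$, which is absurd.
\end{proof}

Fix a task $\tau$ on this frame. Call $f\in R$ a \emph{clone} for a configuration $(\cL,u)$ if:
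\begin{itemize}
\item $f\leq t$, and for each $L\in\cL$, $L(z)$ is a node of $f(z)$ for almost all $z$;
\item for each $v\in u$ there are $(a_0,a_1)\in\cP$ and $e<2$ such that $f^-\leq a_e(v)$, $f\leq a_{1-e}$, and $f$ gives $v$ the color $i_e$.
\end{itemize}
Suppose that $z$ is typical for a $\tau$-model containing $\cL$, $u$ and a clone $f$. Then $f(z)$ forces that $z\in\Gen(L)$ for all $L\in\cL$, and that $z$ is linked to every point of $u$.

\begin{lemma}\label{lem:clone}
Let $(\cL,u)$ be correct. Suppose that $L\in\cL$, $y\in u\setminus L$, and $g\in H^L_y$. Then some clone for $(\cL,u)$ in $R/G$ extends $g$.
\end{lemma}

\begin{proof}
We may assume that $L$ is the last model of $\cL$ omitting $y$, so that $u\cap L=u\cap y$. For each $v\in u\setminus\{y\}$, the link between $v$ and $y$ gives a pair $(a^v_0,a^v_1)\in\cP$ and an index $e(v)$ with $a^v_{e(v)}(v)\in G$ and $a^v_{1-e(v)}(y)\in G$. If $v<y$, then also $c(v,y)=i_{e(v)}$. As $H^L_y$ is a generic filter, it contains a condition $h$ with the following properties:
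\begin{itemize}
\item $h$ extends $g$, $t$, and all the $a^v_{1-e(v)}$;
\item $h(z)$ has the node $L'(z)$ for almost all $z$, for each $L'\in\cL\cap L$;
\item $h$ gives each $v\in u\cap y$ the color $i_{e(v)}$.
\end{itemize}

Next we split away from $y$. Since $t(y)\in G$, we have $y\in\Gen(L_0)$ and $f^*\in H^{L_0}_y$. Let $D$ be the set of members of $L_0\cap R/G$ that are incompatible with $h$ in $R/G$. By Lemma \ref{lem:local}(1), $D$ is computed from $G\cap L$, so $D\in V[G_y]$. The filter $H^{L_0}_y$ misses $D$. Hence it contains some $s\leq f^*$ with no extension in $D$.

For any $s'\leq s$ in $L_0\cap R/G$, the roots of the pairs from $\cP$ below $s'$ are dense below $(s')^-$ in $L_0\cap P_\delta$. So $G$ contains one of these roots. By genericity, there is $(a^y_0,a^y_1)\in\cP$ below $s$ with $a^y_0\in H^{L_0}_y$. Put $e(y)=0$. Since $a^y_1\notin D$, there is $h_1\in L\cap R/G$ extending $h$ and $a^y_1$.

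List the models of $\cL$ from $L$ onward as $L=L_1\in\dots\in L_n$, and put $L_{n+1}=M$. Each difference $L_{j+1}\setminus L_j$ contains at most one point of $u$. Given $h_j\in L_j\cap R/G$ below $h_1$, we choose $h_{j+1}\leq h_j+L_j$ in $L_{j+1}\cap R/G$. If there is a point $v\in u\cap L_{j+1}\setminus L_j$, we require that $h_{j+1}$ give $v$ the color $i_{e(v)}$. This is possible because $v$ is good over $L_j$, together with Lemma \ref{lem:local}(1). Finally, strengthen the root of $h_{n+1}$, within $G$, to extend all the conditions $a^v_{e(v)}(v)$. The result is a clone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sg}]
Work in $V[G_x]$, and let $p\in P_\beta/G_x$ have the node $N$. It suffices to find $\bar p\in N\cap(P_\beta/G_x)$ such that every $r\leq\bar p$ in $N\cap(P_\beta/G_x)$ is compatible with $p$ in $P_\beta/G_x$.

Note that $x\notin\dom(w_p)$. If $\dom(w_p)\cap N\subseteq x$, take $\bar p=(\cN_p\cap N,\varnothing)$, and apply Lemma \ref{lem:amalg} with $\alpha=x$ and a suitable $q\in G_x$. Otherwise let $\delta>x$ be the largest member of $\dom(w_p)\cap N$. Write $w_p(\delta)=(\tau,\cL,u)$ and $L=N\cap M\in\cL$, and list $u\setminus L$ as $z_1<\dots<z_n$. Let $G'$ be a $P_\delta$-generic filter that extends $G_x$ and contains $p\rest\delta$ and the node $V_x$.

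\smallskip\noindent\emph{The points outside $N$ are mutually generic.} Let $\mathbb T\in V[G_x]$ be the poset of tuples $(q,f_1,\dots,f_n)\in L$ with $q\in P_\delta/G_x$, $f_j\in R$, and $q\leq f_j^-$ for all $j$. By the induction hypothesis, $G'\cap L\cap(P_\delta/G_x)$ is a generic filter over $V[G_x]$. It determines the poset $L\cap R/G'$. Each $H^L_{z_j}$ is generic for this poset over $V[G'_{z_j}]$, a model which contains $G_x$, $G'\cap L$, and the earlier filters $H^L_{z_{j'}}$. So the tuples with $q\in G'$ and all $f_j(z_j)\in G'$ form a $\mathbb T$-generic filter over $V[G_x]$.

This filter misses the set of tuples for which $p\rest\delta,q,f_1(z_1),\dots,f_n(z_n)$ have no common extension in $P_\delta/G_x$. Hence it contains a tuple $(q_0,g_1,\dots,g_n)$ such that
\begin{equation}\label{eq:red}
\parbox{.82\textwidth}{for every extension $(q,f_1,\dots,f_n)$ of this tuple in $\mathbb T$, the conditions $p\rest\delta,q,f_1(z_1),\dots,f_n(z_n)$ have a common extension in $P_\delta/G_x$.}
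\end{equation}

\smallskip\noindent\emph{The reflection.} In $V[G']$ there is a correct configuration $(\cL',u')$ with two further properties. It includes $(\cL\cap N,u\cap N)$. And there are $L'\in\cL'$ containing all the $g_j$, and points $y_j\in u'\setminus L'$, with $g_j(y_j)\in G'$. Indeed $(\cL,u)$ is such a configuration. By the induction hypothesis for $N\cap V_\delta$, the filter $G'$ is generic over $N$. So we can find such objects in $N$, together with $\bar q\in G'\cap N$ forcing these statements. We may assume that $\bar q\leq q_0$ and $\cN_{\bar q}\supseteq\cN_p\cap N\cap V_\delta$. Let
\[
\bar p=\bigl(\cN_{\bar q}\cup(\cN_p\cap N),\ w_{\bar q}\cup\{(\delta,(\tau,\cL',u'))\}\bigr).
\]
This is a condition, by Fact \ref{fact} and because $\cL\cap N\subseteq\cL'$. It belongs to $N\cap(P_\beta/G_x)$.

\smallskip\noindent\emph{The amalgamation.} Let $r\leq\bar p$ belong to $N\cap(P_\beta/G_x)$, and write $w_r(\delta)=(\tau,\cL_r,u_r)$. By \eqref{eq:red} there is a $P_\delta$-generic $G''\supseteq G_x$ containing $r\rest\delta$ and $p\rest\delta$. Apply Lemma \ref{lem:clone} to each $y_j$ and $g_j$, and then Lemma \ref{lem:local}(1). We obtain clones $f_j\leq g_j$ for $(\cL_r,u_r)$ in $L\cap R/G''$. Choose $q\in G''\cap L$ extending $r\rest\delta$ and all the roots $f_j^-$. By \eqref{eq:red}, some $q^*\in P_\delta/G_x$ extends $p\rest\delta$, $q$, and all the $f_j(z_j)$.

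The pair $(\cL\cup\cL_r,u\cup u_r)$ is a configuration. Indeed $(\cL_r,u_r)$ lies in $L$ and includes the part of $(\cL,u)$ in $L$, and $L$ separates $u_r$ from $z_1$. We claim that $q^*$ forces it to be correct. What is new concerns the points $z_j$ in relation to $\cL_r$ and $u_r$. Since $f_j$ is a clone, $z_j$ is linked to each point of $u_r$ and lies in $\Gen(L'')$ for each $L''\in\cL_r$. Since $z_j$ is good over $L$, it is good over each such $L''$. Lemma \ref{lem:amalg}, with $\alpha=\delta$, now gives a common extension of $p$ and $r$ in $P_\beta/G_x$.
\end{proof}

\subsection{The generic extension}

\begin{lemma}\label{lem:ext}
The poset $P$ is proper, preserves Luzin sets, and forces $2^{\aleph_0}=\aleph_2=\kappa$.
\end{lemma}

\begin{proof}
Let $N^*\prec H(\theta)$ be countable, $N=N^*\cap V_\kappa$, and $p\in N\cap P$. By Theorem \ref{thm:sg}, $p+N$ is $N^*$-generic. So $P$ is proper.

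Suppose further that $\dot O\in N^*$ names a dense open subset of $3^\omega$. For $r\in N\cap P$, let $O_r$ be the union of the basic sets that some extension of $r$ in $N$ forces into $\dot O$. Each $O_r$ is dense and open. If $\varphi\in\bigcap_rO_r$, then $p+N$ forces $\varphi\in\dot O$, by Theorem \ref{thm:sg}. So Luzin sets are preserved.

Let $G$ be $P$-generic. If $V_\alpha\in\cN_G$, then by \eqref{eq:chain} and density, the sets $N\cap V_\alpha$ with $\alpha\in N\in\cN_G$ and $N$ countable form a chain covering $V_\alpha$. So $|V_\alpha|\leq\aleph_1$ in $V[G]$.

Given $p$ and a name for a function from an ordinal below $\kappa$ into $V$, choose an inaccessible $\alpha\in E$ such that $p\in V_\alpha$ and each value of the function is decided densely within $P_\alpha$. Then $p+V_\alpha$ forces the function into $V[G_\alpha]$. It follows that $\kappa=\omega_2$ and $2^{\aleph_0}\leq\kappa$ in $V[G]$.

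If $\CH$ held in $V[G]$, then all its reals would lie in one such $V[G_\alpha]$. The quotient $P/G_\alpha$ is atomless, since it collapses $\alpha^+$. Take a countable $N^*\prec H(\theta)$ in $V$ that contains $\alpha$ and has $N=N^*\cap V_\kappa\in\cN_G$. Then $N\cap(P/G_\alpha)$ is countable and atomless, and $G$ induces a filter on it that is generic over $V[G_\alpha]$. This yields a new real, a contradiction.
\end{proof}

\begin{definition}
A task is \emph{viable} in a $P_\delta$-generic extension if the following holds. For every $f\leq t$ in $R/G$ and every $A\in M$, there are an active $\tau$-model $L\ni A$ and a point $x\in\Gen(L)$ that is good over $L$ and satisfies $f(x)\in G$.
\end{definition}

\begin{lemma}\label{lem:grow}
Suppose that $\cf(\delta)=\omega_1$, that $\tau$ is a task at $\delta$, and that $q\leq t^-$ in $P_\delta$ forces $\tau$ to be viable. Then some extension of $q$ in $P$ forces that $c$ takes only the values $i_0$ and $i_1$ on some uncountable subset of $\delta$.
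\end{lemma}

\begin{proof}
Viability for $f=t$ gives an extension of $q$ that forces some $(\{L\},\{x\})$ to be correct. Add the node $V_\delta$, and put this configuration at $\delta$.

Let $p$ be any further extension, with $w_p(\delta)=(\tau,\cL,u)$, and let $\xi<\delta$. In a $P_\delta$-generic extension containing $p\rest\delta$, Lemma \ref{lem:clone} gives a clone $f$ for $(\cL,u)$. Apply viability to $f$ and $A=(f,\cL,u,\xi)$, obtaining $L$ and $x>\xi$. Then $(\cL\cup\{L\},u\cup\{x\})$ is correct. So $p$ can be extended to add a point above $\xi$. The generic set of points is therefore cofinal in $\delta$, hence uncountable, and its pairs are linked.
\end{proof}

\section{Excluding colors}\label{sec:descent}

Suppose now that $\kappa$ is $2k$-Mahlo. Fix $p\in P$ and a name $\dot c$ for a coloring $[\kappa]^2\to k$. We look for a viable task for $\dot c$ below $p$.

For $\lambda\in E$ and an increasing map $\pi:\lambda\to\kappa$, let $\dot c_\pi$ be the table of all $(q,x,z,i)$ with $q\in P_\lambda$ and $q\Vdash_P\dot c(\pi(x),\pi(z))=i$. In the cases below, elementarity ensures that the listed conditions are dense in $P_\lambda$ for each pair. So $\dot c_\pi$ is a $P_\lambda$-name, and it names $c\circ\pi$ whenever $V_\lambda$ is a node of the generic filter.

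Frames arise as follows. Let $\kappa'\in E\cup\{\kappa\}$ be $(n+1)$-Mahlo. Any given objects of $H(\theta)$ belong to some $\cM\prec H(\theta)$ such that $\cM\cap V_{\kappa'}=V_\lambda$ for an $n$-Mahlo $\lambda$, $|\cM|=\lambda$, and $\cM$ is closed under sequences of length less than $\lambda$. Let $M$ be the transitive collapse of $\cM$, and let
\[
U=\{Y\cap\lambda\mid Y\in\cM,\ \lambda\in Y\subseteq\kappa'\}.
\]
Then $(M,U)$ is a frame at $\lambda$, and $U$ is closed under intersections of fewer than $\lambda$ sets. We identify a function $\kappa'\to V_{\kappa'}$ in $\cM$ with its image in $M$. A statement with parameters in $\cM$ then holds for almost all $z$ exactly when it holds at $z=\lambda$.

Let $a_0,a_1\in R$ have a common root. Say that $(a_0,a_1)$ \emph{excludes} $(e,i)\in2\times k$ if there is $Y\in U$ such that the following holds for each $x\in Y$: for almost all $z$, no common extension of $a_e(x)$ and $a_{1-e}(z)$ forces $\dot c_\pi(x,z)=i$. A pair cannot exclude all of $\{e\}\times k$, since $a_e(x)$ and $a_{1-e}(z)$ are compatible for typical $x<z$.

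\begin{definition}
A \emph{state of order $n$ excluding} $\Gamma\subseteq2\times k$ consists of a frame $(M,U)$ at an $n$-Mahlo $\lambda$, obtained as above, a map $\pi$ with $\dot c_\pi\in M$, and a condition $f^*\in R$ whose root extends $p$. We require that every $h\leq f^*$ lie above both members of some pair that excludes all members of $\Gamma$.
\end{definition}

There is a state of order $2k-1$ excluding $\varnothing$: take $\kappa'=\kappa$, let $\pi$ be the identity, and put $f^*(z)=p+V_z$.

\begin{lemma}\label{lem:step}
Given a state of order $n+1$ excluding $\Gamma$, one of the following holds.
\begin{enumerate}
\item There are a task at $\lambda$ for $\dot c_\pi$ and a condition $q\leq t^-\leq p$ in $P_\lambda$ that forces the task to be viable.
\item There is a state of order $n$ excluding a proper superset of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose colors $i_e$ with $(e,i_e)\notin\Gamma$ for $e<2$. Let $L_0$ be the trace on $M$ of a countable elementary submodel of $H(\theta)$. Let $\cP$ be the set of pairs in $L_0$ that exclude all members of $\Gamma$; the witnessing sets $Y$ may be taken in $L_0$. Each $t\leq f^*+L_0$ completes these data to a task $\tau_t$. Assume that (1) fails, so that each $t^-$ forces $\tau_t$ not to be viable. Let $L^*\prec H(\theta)$ be countable, $L=L^*\cap M$, and $f^\dagger=(f^*+L_0)+L$.

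\begin{claim}\label{claim}
Suppose that $G$ is $P_\lambda$-generic, $x$ is $L$-typical, $f^\dagger(x)\in G$, and $s\in H^L_x$. Then there are $(a_0,a_1)\in\cP$, $e<2$, and $h\in L\cap R/G$ extending $s$ and $a_{1-e}$, such that $a_e(x)\in G$ and no extension of $h+L$ in $R/G$ gives $x$ the color $i_e$.
\end{claim}

\begin{proof}
We may assume that $s\leq f^*+L_0$. Consider the set of $f$ that, together with some $A$, witness the failure of viability for a task $\tau_t$ with $t\leq s$ in $R/G$. This set belongs to $L^*[G]$ and is dense below $s$ in $R/G$. Its trace on $L$ is computed from $G\cap L$, so it belongs to $V[G_x]$. Hence $H^L_x$ contains such an $f$, and by elementarity $t$ and $A$ may be taken in $L$. So $x$ is not good over $L$ for $\tau_t$, which is what the claim asserts.
\end{proof}

Write $M$ as a continuous increasing union of sets $M_y$, $y<\lambda$, each of size less than $\lambda$, with $L\subseteq M_0$. Choose an increasing $\sigma:\lambda\to\lambda$ such that $\sigma(y)>y$ and $\sigma(y)\in\bigcap(U\cap M_y)$. Now apply the construction of frames with $\lambda$ in the role of $\kappa'$. We obtain a model $\cM'$ containing all objects named so far, an $n$-Mahlo $\lambda'<\lambda$, and a frame $(M',U')$ with its poset $R'$. Since $M\cap\cM'=M_{\lambda'}$,
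\begin{equation}\label{eq:typ}
\sigma(\lambda')\text{ belongs to every member of }U\cap\cM'.
\end{equation}
Let $\pi'=\pi\circ\sigma\rest\lambda'$. Define $f'\in R'$ by adding the node $V_y$ to $f^\dagger(\sigma(y))$; that is,
\[
f'(y)=\bigl((f^\dagger)^-+V_y\bigr)\wedge f^\dagger(\sigma(y))
\]
for all large $y\in E\cap\lambda$.

Let $h'\leq f'$ in $R'$. We show that, for some $e$, there is a pair below $h'$ that excludes all members of $\Gamma\cup\{(e,i_e)\}$. Put $x=\sigma(\lambda')$ and $q=h'(\lambda')\in P_\lambda$, and let $G\ni q$ be $P_\lambda$-generic. Let $D$ be the set of $h\in L\cap R/G$ such that $h(x)$ and $q$ have no common extension in $P_\lambda/G_{\lambda'}$. Then $D\in V[G_{\lambda'}]\subseteq V[G_x]$, and $H^L_x$ misses $D$. So some $s\in H^L_x$ has no extension in $D$. Apply Claim \ref{claim} to $s$, obtaining $(a_0,a_1)$, $e$ and $h$.

Choose $q_e\in G$ that extends $q$, $a_e(x)$ and $(h+L)^-$, and that forces the last assertion of the claim. Choose $q_{1-e}\in P_\lambda/G_{\lambda'}$ extending $q$ and $h(x)$. As $L(x)$ is a node of $q$, this condition extends $(h+L)(x)$. Strengthen both conditions so that their restrictions to $\lambda'$ agree. The following now hold for $y=\lambda'$:
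\begin{enumerate}
\item[(i)] $q_0$ and $q_1$ extend $h'(y)$ and have the same restriction to $y$;
\item[(ii)] $q_e\leq a_e(\sigma(y))$ and $q_{1-e}\leq(h+L)(\sigma(y))\leq a_{1-e}(\sigma(y))$;
\item[(iii)] for $U$-almost all $z$, no common extension of $q_e$ and $(h+L)(z)$ forces $\dot c_\pi(\sigma(y),z)=i_e$.
\end{enumerate}
Item (iii) holds because such common extensions, chosen for almost all $z$, would form an extension of $h+L$ that gives $x$ the color $i_e$ and whose root extends $q_e$.

The parameters $a_0$, $a_1$, $h$, $L$ belong to $\cM'$. So there are functions $a'_0,a'_1\in\cM'$ whose values satisfy (i)--(iii) at $\lambda'$ and throughout some $Y'\in U'$. They belong to $R'$, extend $h'$, and have a common root.

Fix $y\in Y'$. The set of $z$ in (iii) belongs to $U\cap\cM'$, so by \eqref{eq:typ} it contains $\sigma(\lambda')$. By (ii), no common extension of $a'_e(y)$ and $a'_{1-e}(\lambda')$ forces $\dot c_\pi(\sigma(y),\sigma(\lambda'))=i_e$. The same therefore holds with $U'$-almost every $z$ in place of $\lambda'$. So $(a'_0,a'_1)$ excludes $(e,i_e)$, with respect to $\pi'$. The same argument shows that it excludes each member of $\Gamma$. Here we use (ii), the fact that $(a_0,a_1)$ excludes that member, and the fact that $\sigma(y)$ lies in the witnessing set $Y\in U\cap L_0$.

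If $e=0$ works for every $h'\leq f'$, we have a state excluding $\Gamma\cup\{(0,i_0)\}$. Otherwise take an $h'$ for which it does not. Then $e=1$ works for every extension of $h'$, and we use $h'$ in place of $f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Under $\CH$ there is a Luzin set. By Lemma \ref{lem:ext}, only the partition relation remains to be proved. Let $k$, $p$ and $\dot c$ be as above, and apply Lemma \ref{lem:step} repeatedly, beginning with the state of order $2k-1$. Alternative (2) cannot occur $2k-1$ times, since a subset of $2\times k$ of that size includes some $\{e\}\times k$. So we reach a task $\tau$ at some $\lambda$, for some $\dot c_\pi$, and a condition $q\leq t^-\leq p$ forcing $\tau$ to be viable.

It remains to move this task to cofinality $\omega_1$. As the union of a chain of length $\omega_1$, choose $\cM\prec H(\theta)$ that contains these objects, is closed under countable sequences, and satisfies $\cM\cap V_\lambda=V_\delta$ and $|\cM|=\delta$ for some $\delta$ of cofinality $\omega_1$. Then $\delta\in E$. The transitive collapse of $\cM$ fixes $q$ and sends $P_\lambda$ to $P_\delta$. It sends $\tau$ to a task at $\delta$ for $\dot c_{\pi\rest\delta}$. The statement of viability quantifies only over the frame and its countable subsets in the ground model, all of which lie in the collapse. So $q$ forces the new task to be viable.

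By Lemma \ref{lem:grow}, some extension of $p$ forces that there is an uncountable $X\subseteq\delta$ such that $c$ takes at most two values on the pairs from $\pi[X]$. Since $p$ and $\dot c$ were arbitrary, $P$ forces $\omega_2\to[\omega_1]^2_{k,2}$.
\end{proof}

\section{Conclusion}

We end with three questions that these arguments leave open.

\begin{question}
Does Theorem \ref{thm:lower} hold without a Luzin set? What is the exact consistency strength of the three-color relation at $2^{\aleph_0}=\aleph_2$?
\end{question}

The Luzin set is used only in Lemma \ref{lem:height}(1). In Section \ref{sec:square} we did without it because a height of $x$ also determined a countable set containing the earlier points of $Y$. We see no way to recover such a set in the absence of a square sequence.

\begin{question}
Does the Proper Forcing Axiom decide $\omega_2\to[\omega_1]^2_3$?
\end{question}

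Our models contain Luzin sets, and so they violate Martin's Axiom.

\begin{question}
Fix $n\geq3$. Is $\omega_n\to[\omega_1]^n_\omega$ consistent with $2^{\aleph_0}\geq\aleph_n$?
\end{question}

This asks whether the dimension $n+1$ that higher walks attach to $\omega_n$ is optimal for reasons other than cardinal arithmetic. For $n=2$, the results above show that it can be, but only if $\omega_2$ is large in $\LL$.

\end{document}
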